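\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\to}{\longrightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Surface framed braids, one strand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the presentation, due to Bellingeri and Gervais, of the framed pure
braid group of a closed oriented surface. A vector field on the complement of a disc lifts
the relations of the pure braid group, and the only correction term is computed on a single
strand by the Poincar\'e--Hopf theorem. The non-splitting of the framing extension and a
presentation of the full framed braid group follow.
\end{abstract}

\section{Introduction}

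Let $M$ be a connected oriented surface and let $UM$ be its unit tangent bundle. We write
$C_n(M)$ for the space of $n$-tuples of distinct points of $M$, and $F_n(M)$ for the space of
$n$-tuples of unit tangent vectors with distinct foot points. Their fundamental groups are the
\emph{pure braid group} $P_n(M)$ and the \emph{framed pure braid group} $FP_n(M)$. Dividing
both spaces by the symmetric group gives the \emph{braid group} $B_n(M)$ and the
\emph{framed braid group} $FB_n(M)$.

Framed braids of the disc were studied by Ko and Smolinsky~\cite{KS}, and framed configurations
on closed surfaces occur in Hain's paper~\cite[Section~2]{H}. For a closed surface $\Sigma$ of
genus $g\ge2$, Bellingeri and Gervais~\cite{BG} showed that forgetting the vectors gives a
non-split central extension
\begin{equation}\label{eq:ext}
1\to\Z^n\to FP_n(\Sigma)\stackrel{\beta}{\to}P_n(\Sigma)\to1,
\end{equation}
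and they determined this extension by a presentation of $FP_n(\Sigma)$
\cite[Theorem~8]{BG}. (Our references follow the arXiv version.) Their proof starts from
Bellingeri's presentation of $P_n(\Sigma)$ and embeds $FP_n(\Sigma)$ in a mapping class group.
Most relations are lifted by quoting a verification made in~\cite{BGG}. The remaining ones are
lifted by means of four families of lantern relations and three inductions. The presentation
has since been used in the theory of higher genus associators~\cite{Go}, and split extensions
of braid-type groups by $\Z^n$ are studied in~\cite{LO}. We know of no other proof of it.

In this paper we start from the same presentation of $P_n(\Sigma)$ and lift it without any
computation in a braid group or a mapping class group. Two observations suffice. First,
framing the strands by a vector field on $\Sigma$ minus a disc is a homomorphism, so it lifts
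at once all the relations which hold away from the disc. Second, an element of $\Z^n$ can be
read on each strand separately, so the other relations reduce to the case $n=1$. These
observations are made in Section~\ref{sec:field}. The presentation (Theorem~\ref{th:main}) and
the non-splitting of~\eqref{eq:ext} (Corollary~\ref{cor:nonsplit}) are deduced in
Section~\ref{sec:pure}. The last two sections, which are not needed for this, treat
$FB_n(\Sigma)$ and the framed Fadell--Neuwirth sequence of~\cite{BG}.

The ingredients are classical. A trivialisation of the tangent bundle is used in
\cite[Theorem~5]{BG} for surfaces with boundary. The description of $F_n(\Sigma)$ as a
pull-back of $(U\Sigma)^n$, which underlies the second observation, appears in \cite{H,Go}.
The case $n=1$ is the usual computation of $\pi_1(U\Sigma)$, going back to Seifert~\cite{S}.
Like~\cite{BG}, we finish with the standard argument for presenting an extension~\cite{J}.
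Our contribution is to combine them so that no Dehn twist is needed.

\section{Framed braids via a vector field}\label{sec:field}

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge1$, let $D\subset\Sigma$ be a
closed disc, and let $S$ be the complement of its interior. The curve $\partial S$ carries the
boundary orientation, which is opposite to that of $\partial D$. Since $S$ retracts onto a
graph, its oriented tangent bundle is trivial, and we fix a unit vector field $X$ on $S$.
Braids are based at points $p_1,\dots,p_n$ of a small disc inside $S$, and framed braids at
$X(p_1),\dots,X(p_n)$.

\subsection{The kernel of $\beta$}

Let $f_k\in FP_n(\Sigma)$ be the framed braid in which the $k$th vector makes one positive
turn while everything else stays fixed. For $n=1$ we call this element $f\in\pi_1(U\Sigma)$.
Let $\rho_k\colon FP_n(\Sigma)\to\pi_1(U\Sigma)$ be the homomorphism which keeps only the $k$th
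strand. Clearly
\begin{equation}\label{eq:rho}
\rho_k(f_1^{e_1}\cdots f_n^{e_n})=f^{e_k}.
\end{equation}

\begin{lem}\label{lem:ext}
The map $\beta$ is onto, its kernel is central and free abelian with basis $f_1,\dots,f_n$,
and $f$ has infinite order.
\end{lem}

\begin{proof}
Rotating the vectors makes $F_n(\Sigma)\to C_n(\Sigma)$ a principal $(S^1)^n$-bundle. By its
homotopy sequence, $\beta$ is onto and its kernel is generated by the $f_k$. They are central,
because the turn of a vector can be slid from one end of a strand to the other. For $n=1$ the
same sequence and $\pi_2(\Sigma)=0$ show that $f$ has infinite order. By~\eqref{eq:rho}, the
$f_k$ are therefore independent.
\end{proof}

\subsection{The framing homomorphism}

The map $(x_1,\dots,x_n)\mapsto(X(x_1),\dots,X(x_n))$ induces a homomorphism
\[
X_*\colon P_n(S)\to FP_n(\Sigma),
\]
and $\beta X_*\colon P_n(S)\to P_n(\Sigma)$ is induced by the inclusion of $S$ in $\Sigma$.

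\begin{lem}\label{lem:key}
Let $b\in P_n(S)$ have trivial image in $P_n(\Sigma)$. Suppose that its $k$th strand, regarded
as a loop in $S$, is freely homotopic to $\partial S$, and that its other strands are
null-homotopic in $S$. Then $X_*(b)=f_k^{2g-2}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ext} we may write $X_*(b)=f_1^{e_1}\cdots f_n^{e_n}$. If $b_l$ denotes the
$l$th strand of $b$, then by~\eqref{eq:rho} the loop $X\circ b_l$ represents $f^{e_l}$. For
$l\ne k$ this loop is null-homotopic, so $e_l=0$.

The loop $X\circ b_k$ is freely homotopic to $X|_{\partial S}$. Extend $X$ over $D$ with a
single zero. The Poincar\'e--Hopf theorem~\cite[\S6]{M} says that the indices of the zeros add
up to $\chi(\Sigma)$, so this zero has index $2-2g$. In other words, in an oriented
trivialisation $UD\cong D\times S^1$ the field $X$ turns $2-2g$ times along $\partial D$, hence
$2g-2$ times along $\partial S$. Contracting $D$ shows that $X|_{\partial S}$ is freely
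homotopic in $U\Sigma$ to $f^{2g-2}$. As $f$ is central and of infinite order, $e_k=2g-2$.
\end{proof}

\section{A presentation of the framed pure braid group}\label{sec:pure}

We first recall the unframed presentation, which is also the input of the proof in~\cite{BG}.
Its generators are braids $A_{i,j}\in P_n(S)$, where $1\le i<j$ and $2g<j\le 2g+n$. In
$A_{i,2g+k}$ only the $k$th strand moves, as follows.
\begin{itemize}
\item If $i\le2g$, it describes the $i$th element $x_i$ of a standard basis of $\pi_1(S)$. The
product $[x_{2g}^{-1},x_{2g-1}]\cdots[x_2^{-1},x_1]$ is freely homotopic to the boundary curve,
and we orient $\Sigma$ so that it runs in the direction of $\partial S$.
\item If $i>2g$, it encircles $p_{i-2g}$ along a loop which is null-homotopic in $S$.
\end{itemize}
Here $[a,b]=aba^{-1}b^{-1}$. We call $(1,2),(3,4),\dots,(2g-1,2g)$ the \emph{handle pairs}. For
$1\le k\le n$ and $K=2g+k$, consider the words
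\begin{align*}
W_k(A)&=[A_{2g,K}^{-1},A_{2g-1,K}]\cdots[A_{2,K}^{-1},A_{1,K}],\\
V_k(A)&=(A_{2g+1,K}\cdots A_{K-1,K})(A_{K,K+1}\cdots A_{K,2g+n}),
\end{align*}
where an empty product equals $1$.

\begin{thm}[Bellingeri \cite{B}]\label{th:B}
The group $P_n(S)$ is generated by the $A_{i,j}$, with one defining relation for each pair of
generators $A_{i,j}$, $A_{r,s}$ such that $j<s$. In terms of $a=A_{i,s}$, $y=A_{r,s}$ and
$z=A_{j,s}$, this relation says that $A_{i,j}^{-1}\,y\,A_{i,j}$ equals
\[
\begin{array}{lll}
\text{\rm(PR1)}& y&\text{if $j<r$, or if $r<i$ and $(r,i)$ is not a handle pair;}\\
\text{\rm(PR2)}& aza^{-1}&\text{if $r=j$;}\\
\text{\rm(PR3)}& azaz^{-1}a^{-1}&\text{if $r=i$;}\\
\text{\rm(PR4)}& [a,z]\,y\,[a,z]^{-1}&\text{if $i<r<j$ and $(i,r)$ is not a handle pair;}\\
\text{\rm(ER1)}& yaz^{-1}a^{-1}&\text{if $(r,i)$ is a handle pair;}\\
\text{\rm(ER2)}& aza^{-1}yzaz^{-1}a^{-1}&\text{if $(i,r)$ is a handle pair.}
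\end{array}
\]
The inclusion $S\subset\Sigma$ identifies $P_n(\Sigma)$ with the quotient of $P_n(S)$ by the
relations
\[
\text{\rm(TR)}\qquad W_k(A)=V_k(A)\qquad(1\le k\le n).
\]
\end{thm}

\begin{rem}
In \cite[Theorem~7]{BG} the even values of $r$ in (PR1) and (ER2) are printed with the bound
$r<2g$. The value $r=2g$ has to be included, as it is in relation (ER2) for the torus in the last
section of that paper. This does not affect the next proof, which never uses the form of
(PR1--4) and (ER1--2).
\end{rem}

\begin{thm}[{\cite[Theorem~8]{BG}}]\label{th:main}
For all $g\ge1$ and $n\ge1$, the following is a presentation of $FP_n(\Sigma)$.

\smallskip\noindent
{\bf Generators:} $B_{i,j}$ for $1\le i<j$ and $2g<j\le2g+n$, and $f_1,\dots,f_n$.

\smallskip\noindent
{\bf Relations:} {\rm(PR1--4)} and {\rm(ER1--2)} written in the $B_{i,j}$, and
\[
\begin{array}{ll}
\text{\rm(C)}&\text{each $f_k$ commutes with all the generators;}\\[2pt]
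\text{\rm(FTR)}&W_k(B)=V_k(B)\,f_k^{2(g-1)}\qquad(1\le k\le n).
\end{array}
\]
\end{thm}

\begin{proof}
Put $B_{i,j}=X_*(A_{i,j})$. Relations (PR1--4) and (ER1--2) hold because $X_*$ is a
homomorphism, and (C) holds by Lemma~\ref{lem:ext}.

The braid $V_k(A)^{-1}W_k(A)\in P_n(S)$ is trivial in $P_n(\Sigma)$, by (TR). All the strands of
$V_k(A)$ are null-homotopic in $S$. In $W_k(A)$ only the $k$th strand moves, and it describes
$[x_{2g}^{-1},x_{2g-1}]\cdots[x_2^{-1},x_1]$, which is freely homotopic to $\partial S$. Hence
Lemma~\ref{lem:key} gives $V_k(B)^{-1}W_k(B)=f_k^{2g-2}$, which is (FTR).

We thus have a homomorphism $\theta\colon G\to FP_n(\Sigma)$, where $G$ is the group defined by
the presentation. Let $Z\subset G$ be the central subgroup generated by the $f_k$. By
Lemma~\ref{lem:ext}, $\theta$ sends these $n$ generators to a basis of $\ker\beta$, so it maps
$Z$ isomorphically onto $\ker\beta$. Setting all the $f_k$ equal to $1$ leaves the presentation
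of $P_n(\Sigma)$ in Theorem~\ref{th:B}, so the induced map $G/Z\to P_n(\Sigma)$ is an
isomorphism too. Therefore $\theta$ is an isomorphism.
\end{proof}

\begin{rem}
The theorem also holds for the particular lifts chosen in~\cite{BG}. There $FP_n(\Sigma)$ lies
in the mapping class group of $\Sigma$ with $n$ holes. The element $f_k$ is the twist about the
$k$th hole, up to the sign convention for twists, and $\rho_l$ caps all the holes except the
$l$th. The chosen lift of $A_{2g+r,2g+s}$ is
$\tau_{\delta_r}\tau_{\delta_{r,s}}^{-1}\tau_{\delta_s}$, where $\delta_r$ and $\delta_s$
surround one hole each and $\delta_{r,s}$ surrounds both. Every $\rho_l$ kills this lift and
also kills $X_*(A_{2g+r,2g+s})$, so the two are equal by~\eqref{eq:rho}. For $i\le2g$ the lift of
$A_{i,j}$ may be multiplied by any element of $\ker\beta$, since $B_{i,j}$ has exponent sum
zero in every relator.
\end{rem}

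\begin{cor}\label{cor:nonsplit}
We have $H_1(FP_n(\Sigma))\cong\Z^{2gn}\oplus\bigl(\Z/(2g-2)\Z\bigr)^n$. If $g\ge2$, the
central extension~\eqref{eq:ext} does not split.
\end{cor}

\begin{proof}
After abelianising, (PR1--4) become trivial, (ER1--2) kill exactly the $B_{j,s}$ with $j>2g$,
and (FTR) becomes $f_k^{2g-2}=1$. A section of $\beta$ would give
$FP_n(\Sigma)=\ker\beta\times P_n(\Sigma)$, and $f_k$ would then have infinite order in the
abelianisation.
\end{proof}

In \cite[Theorem~5]{BG} the non-splitting is first derived from a theorem of Gon\c{c}alves and
Guaschi~\cite{GG}. That it can be read from the presentation is already remarked in~\cite{BG}.

\section{A presentation of the framed braid group}

By~\cite{B}, in the form given in~\cite{BGG}, the group $B_n(S)$ has generators
$\sigma_1,\dots,\sigma_{n-1}$, $a_1,b_1,\dots,a_g,b_g$ and the following defining relations, in
which $c_i$ stands for either $a_i$ or $b_i$:
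\begin{equation}\label{eq:BS}
\begin{gathered}
\sigma_i\sigma_j=\sigma_j\sigma_i\ \ (|i-j|\ge2),\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\\
c_i\sigma_j=\sigma_jc_i\ \ (j\ge2),\qquad c_i\sigma_1c_i\sigma_1=\sigma_1c_i\sigma_1c_i,\\
a_i\sigma_1b_i=\sigma_1b_i\sigma_1a_i\sigma_1,\qquad
c_i\sigma_1^{-1}c_j\sigma_1=\sigma_1^{-1}c_j\sigma_1c_i\ \ (j<i).
\end{gathered}
\end{equation}
The group $B_n(\Sigma)$ is its quotient by the relation $W=V$, where
\[
W=[a_1^{-1},b_1]\cdots[a_g^{-1},b_g],\qquad
V=\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}\cdots\sigma_1.
\]
The $\sigma_j$ are the usual half twists in a disc. In $a_i$ and $b_i$ only the first strand
moves, and the first strand of $W$ is freely homotopic to the boundary curve. In this section
we orient $\Sigma$ so that this strand runs in the direction of $\partial S$.

\begin{thm}\label{th:full}
For all $g\ge1$ and $n\ge1$, the following is a presentation of $FB_n(\Sigma)$.

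\smallskip\noindent
{\bf Generators:} $\sigma_1,\dots,\sigma_{n-1}$, $a_1,b_1,\dots,a_g,b_g$ and $f_1,\dots,f_n$.

\smallskip\noindent
{\bf Relations:} those of~\eqref{eq:BS}, and, with $s_j$ the transposition of $j$ and $j+1$,
\[
[f_k,f_l]=[f_k,a_i]=[f_k,b_i]=1,\qquad \sigma_jf_k=f_{s_j(k)}\sigma_j,\qquad
W=Vf_1^{2(g-1)}.
\]
\end{thm}

\begin{proof}
The formula for $X_*$ extends it to a homomorphism $B_n(S)\to FB_n(\Sigma)$. The images of the
generators, which we denote by the same letters, satisfy~\eqref{eq:BS}. Sliding a turn along
its strand gives the commutation rules for the $f_k$. Lemma~\ref{lem:key}, applied to the pure
braid $V^{-1}W$ with $k=1$, gives the last relation.

The map $FB_n(\Sigma)\to B_n(\Sigma)$ is onto, and its kernel consists of pure framed braids,
so it equals $\ker\beta$. In the presented group the $f_k$ generate an abelian normal subgroup
with quotient $B_n(\Sigma)$. We conclude as in the last paragraph of the proof of
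Theorem~\ref{th:main}.
\end{proof}

\begin{rem}
This is the presentation of \cite[Theorem~13]{BG}, where it is stated for a copy of
$FB_n(\Sigma)$ inside $B_{2n}(\Sigma)$. The relations $[f_k,f_l]=[f_k,a_i]=[f_k,b_i]=1$ are not
displayed there and must be understood.
\end{rem}

\section{The framed Fadell--Neuwirth sequence}

The splitting in \cite[Theorem~4]{BG} is obtained by cabling a strand. For completeness we note
that this construction can be carried out on the configuration spaces themselves, again without
mapping class groups. Deleting points or discs from a surface gives the same framed braid
groups, so the statement below contains the one in~\cite{BG}.

\begin{thm}
For every connected oriented surface $M$ and all $n,m\ge1$, forgetting $m$ strands gives a split
exact sequence
\[
1\to FP_m(M\setminus\{p_1,\dots,p_n\})\to FP_{n+m}(M)\to FP_n(M)\to1.
\]
\end{thm}

\begin{proof}
Replace $M$ by its interior, with a complete Riemannian metric. The forgetful map
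$C_{n+m}(M)\to C_n(M)$ is a locally trivial bundle~\cite{FN}, and $F_{n+m}(M)$ is an
$(S^1)^m$-bundle over its pull-back to $F_n(M)$. Hence $F_{n+m}(M)\to F_n(M)$ is a fibration,
with connected fibre $F_m(M\setminus\{p_1,\dots,p_n\})$.

Choose a continuous function $\varepsilon>0$ on $C_n(M)$ which is smaller than the injectivity
radius at the first point and than the distances from that point to the others. Given a framed
configuration, let $\gamma$ be the geodesic whose initial velocity is the first vector, and
adjoin the $m$ vectors $\gamma'(j\varepsilon/m)$, $1\le j\le m$. This defines a section of the
fibration, so its homotopy sequence breaks into split short exact sequences.
\end{proof}

\end{document}
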